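\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\FS}{{\mathsf S}}
\newcommand{\MX}{{\mathsf X}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\Cone}{\mathop{\mathsf{Cone}}\nolimits}
\newcommand{\Pic}{\mathop{\mathsf{Pic}}\nolimits}
\newcommand{\Stab}{\mathop{\mathsf{Stab}}\nolimits}

\theoremstyle{plain}
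\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Derived categories of Fano threefolds and Fricke curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the genera $g\ge 6$ of noncommutative Fano threefolds of index $1$
glued from exceptional objects, curves and fractional Calabi--Yau categories.
If an even shift is allowed in the Serre functor, such a threefold exists if and only if
the Fricke modular curve of level $g-1$ is rational. If no shift is allowed, it exists
if and only if $g\le 12$ and $g\ne 11$. We also construct an additive invariant of
semiorthogonal components which accounts for the degree $4d+2$ in Kuznetsov's relation.
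In the Appendix we discuss gluing of anticanonical functors.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Iskovskikh \cite{Is}, the genus of a Fano threefold $X_{2g-2}$ of Picard number~$1$
and index~$1$ takes the values $2,\dots,10$ and $12$. For $g\ge 6$ the derived categories
of these threefolds are built from very few pieces: exceptional objects, derived categories of curves,
the nontrivial component $\CB_{Y_3}$ of a cubic threefold, and the nontrivial component $\CA_{X_{10}}$
of a threefold of degree~$10$.

The same pieces occur for the threefolds $Y_d$ of index $2$ and degree $d$.
Kuznetsov \cite{K1} found equivalences $\CA_{X_{4d+2}}\cong\CB_{Y_d}$ for $d=3,4,5$,
conjectured them for $d=1,2$, and asked for the reason behind this relation.
The conjecture fails as stated (see \cite{Zh,BP} for $d=2$), but it holds up to
deformation or degeneration \cite{BP,KS}.

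In this paper we obtain the list of genera, the list of pieces and the number $4d+2$
from one source, and we continue the first two lists beyond commutative geometry.
Let $S\subset X_{2g-2}$ be an anticanonical K3 surface with $\Pic S=\ZZ H$.
A semiorthogonal decomposition of $\D^b(X_{2g-2})$ gives a factorization of the autoequivalence
$-\otimes\CO_S(-H)[2]$ of $\D^b(S)$. By Bayer and Bridgeland \cite{BB}, autoequivalences
of $\D^b(S)$ are loops on the Fricke modular curve $\MX^+(g-1)$. This curve has special points
of four kinds, and we show that they correspond to the four kinds of pieces above.

This suggests calling a smooth and proper category a noncommutative Fano threefold if it
is related to $\D^b(S)$ in the same way, possibly with an extra even shift $[2\eps]$.
We consider those which are glued from exceptional objects, curves on twisted Fourier--Mukai
partners of $S$, and arbitrary fractional Calabi--Yau categories of dimension at least~$1$, and call them tame.
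Our main result (Theorem~\ref{main}) says that for $g\ge6$ a tame threefold exists if and only if
$\MX^+(g-1)$ is rational, and gives the least possible $\eps$. There are $34$ such genera, the largest being~$72$.
The value $\eps=0$ occurs exactly for the genera of Iskovskikh, and the missing genus $11$ appears with $\eps=1$.
A full exceptional collection is possible exactly for $g=12,24,48,60,72$.

The main tool is a character $\kappa$ of the group of autoequivalences, which comes from the
modular form $\Delta(\tau)\Delta((g-1)\tau)$. It is additive in semiorthogonal decompositions and
vanishes on exceptional objects. It equals $(5-d)/3$ on $\CB_{Y_d}$ and $(12-g)/6$ on $\CA_{X_{2g-2}}$,
and these agree precisely when $2g-2=4d+2$ (Proposition~\ref{law}).

The link between Fano threefolds and Fricke curves was found by Golyshev \cite{Go} through mirror symmetry,
and a root of the above modular form occurs in his formulas. K3 fibrations over such curves were
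studied in \cite{DHNT}. The categorical results closest to ours are those of Nordskova and Van den Bergh \cite{NV},
who applied \cite{BB} to full exceptional collections on Fano threefolds, and of Fan and Lai \cite{FL},
who related autoequivalences of order $3$ to cubic fourfolds. Noncommutative Fano threefolds with
exceptional collections of length four are studied by Loginov and Orlov \cite{LO}. A numerical analogue
of our problem for del Pezzo surfaces is treated in \cite{HaT}.

Our results have limits. We do not know whether tameness can be dropped, and we do not
prove that every threefold with $\eps=0$ is commutative. The invariant $\kappa$ shows which degrees
can be related, but we obtain no new equivalences between commutative threefolds.

\section{Autoequivalences of K3 surfaces}

We work over $\C$. Throughout, $S$ is a K3 surface with
$$
\Pic S=\ZZ H,\qquad H^2=2n,\qquad g=n+1.
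$$
The algebraic part $N=\ZZ\oplus\ZZ H\oplus\ZZ$ of its Mukai lattice $\widetilde H(S)$ has signature $(2,1)$
and discriminant group of order $2n$. For $\tau$ in the upper half plane $\HH$ put
$\Omega(\tau)=(1,\tau H,n\tau^2)\in N\otimes\C$.

The {\sf Fricke group} $\Gamma\subset\mathsf{PSL}_2(\RR)$ is generated by $\Gamma_0(n)$ and $\tau\mapsto-1/n\tau$.
Let $\MX(n)$ and $\MX^+(n)$ be the compactifications of $\Gamma_0(n)\backslash\HH$ and $\Gamma\backslash\HH$.
The genus of $\MX(n)$ is
\begin{equation}\label{genus}
g_0=1+\frac{\psi}{12}-\frac{\nu_2}4-\frac{\nu_3}3-\frac{\nu_\infty}2,
\qquad \psi=n\prod_{p|n}\Big(1+\frac1p\Big),
\end{equation}
where $\nu_2,\nu_3,\nu_\infty$ count its elliptic points of orders $2$ and $3$ and its cusps.
It is classical (see e.g.\ \cite{CN}) that $\MX^+(n)$ is rational if and only if
\begin{equation}\label{list}
n\le 21,\quad 23\le n\le 27,\quad\text{or}\quad n=29,31,32,35,36,39,41,47,49,50,59,71.
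\end{equation}

Let $G$ be the group of autoequivalences of $\D^b(S)$ acting trivially on the transcendental lattice.
It contains the twist $T_U$ in every spherical bundle $U$.
There is a surjection $G\to\Gamma$, $\Phi\mapsto\gamma_\Phi$, such that
\begin{equation}\label{j}
\Phi(\Omega(\tau))=j_\Phi(\tau)\,\Omega(\gamma_\Phi\tau),\qquad j_\Phi(\tau)=\pm1/\gamma_\Phi'(\tau)
\end{equation}
(see \cite[\S7]{Do}, \cite{HMS2}). For $n\ge2$ the element $\gamma_\Phi$ determines the action of $\Phi$
on $\widetilde H(S)$, and the sign is $+$ if and only if $\gamma_\Phi\in\Gamma_0(n)$.

We call $\tau\in\HH$ a {\sf hole} if $\Omega(\tau)$ is orthogonal to a $(-2)$-vector of $N$.
Up to sign, such a vector is the class of a spherical bundle. Let $\HH^\circ$ be the complement of the holes.
Let $\Sigma$ be the set of stability conditions $\sigma$ in Bridgeland's component $\Stab^\dagger(S)$
whose central charge is of the form $\lambda(\sigma)\Omega(\tau(\sigma))$ with $\lambda(\sigma)\in\C^*$.

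\begin{theorem}[{\cite[Theorems 1.3, 1.4, Remark 7.2]{BB}}]\label{bb}
The group $G$ preserves $\Sigma$, and $(\lambda,\tau):\Sigma\to\C^*\times\HH^\circ$ is the universal covering.
The autoequivalences acting trivially on $\widetilde H(S)$ form the group $G_0\times\ZZ[2]$, where $G_0$ is
generated by the squares $T_U^2$. For $n\ge 2$ the action on $\Sigma/\C$ identifies $G/\ZZ[2]$ with the orbifold
fundamental group of $\Gamma\backslash\HH^\circ$.
\end{theorem}

The {\sf special points} of $\MX^+(n)$ are the cusps and the images of points with nontrivial stabilizer in $\Gamma$.

\begin{lemma}\label{special}
For $n\ge5$ the special points are the following: $\nu_\infty/2$ cusps, $\nu_q/2$ {\sf elliptic points} of order $q=2,3$,
and the images of the holes. The stabilizers of the cusps and of the elliptic points lie in $\Gamma_0(n)$.
The images of the holes are the branch points of $\MX(n)\to\MX^+(n)$.
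\end{lemma}
\begin{proof}
The trace of an element of $\Gamma\setminus\Gamma_0(n)$ lies in $\ZZ\sqrt n$. So such an element is never parabolic,
and it is an involution if it is elliptic. Since stabilizers are cyclic, each of them either lies in $\Gamma_0(n)$
or is generated by such an involution. By \eqref{j} this involution acts on the unimodular lattice $\widetilde H(S)$
as a reflection in a negative vector, hence in a $(-2)$-vector. Conversely, the hole of $U$ is fixed by $\gamma_{T_U}$.
\end{proof}

We say that $\Phi\in G$ is a {\sf loop around} a special point if its image in $G/\ZZ[2]$ is conjugate to the class
of a small counterclockwise loop around this point.

\begin{lemma}\label{hole}
For $n\ge5$ the twist $T_U$ is a loop around the hole of $U$.
\end{lemma}
\begin{proof}
We use \cite[Theorem 12.1 and the proof of Proposition 13.2]{Br}. The chamber of geometric stability conditions
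is bounded by vertical slits below the holes. If we approach the slit of $U$ from the left, then $U$ lies in the heart
and we meet a wall of type $(A^+)$. The chamber behind it is the image of the geometric one under $T_U^2$.
Thus $T_U^2$ is a counterclockwise loop around the hole in $\HH^\circ$, that is, the square of such a loop in $\Gamma\backslash\HH^\circ$.
An element of infinite order in a Fuchsian group has at most one square root.
\end{proof}

Every cusp is equivalent to a fraction $a/c$ with $c\mid n$, and corresponds to the primitive isotropic
vector $v=(c,aH,a^2n/c)$. For any primitive isotropic $v\in N$ and generic $\sigma\in\Sigma$,
the moduli space $M=M_\sigma(v)$ is a K3 surface with $H^2(M,\ZZ)=v^\perp/v$. Its universal family gives an equivalence
\begin{equation}\label{fm}
\D^b(M,\alpha)\cong\D^b(S),\qquad \alpha\in\mathsf{Br}(M),
\end{equation}
under which $\sigma$ is geometric \cite[Lemmas 7.2, 7.3]{BM}. Let $H_v$ be the ample generator of $\Pic M$,
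and let $L_v\in G$ correspond to $-\otimes\CO_M(H_v)$. For the cusp $\infty$ we take $L_\infty=-\otimes\CO_S(H)$.

\begin{lemma}\label{cusp}
We have $H_v^2=2n/k^2$, where $k=\gcd(c,n/c)$. The element $\gamma_{L_v}$ generates the stabilizer
of the cusp in $\Gamma_0(n)$. For $n\ge5$ the functor $L_v$ is a loop around the cusp.
\end{lemma}
\begin{proof}
We have $\langle v,N\rangle=k\ZZ$, so comparing discriminants gives $2n=k^2H_v^2$.
The stabilizer of the cusp in $\Gamma_0(n)$ consists of the unipotent isometries of $\widetilde H(S)$ fixing $v$ and
the transcendental lattice. These act trivially on $v^\perp/v$. As $\widetilde H(S)$ is unimodular, they are exactly
the multiplications by $\exp(D)$ with $D\in\Pic M$.
Finally, the geometric stability conditions of $(M,\alpha)$ form a connected set \cite{HMS1}. So $\Sigma$ contains those with
central charge $\exp(B+\tau'H_v)$, $\mathrm{Im}\,\tau'\gg0$, where $B$ lifts $\alpha$. They cover a horodisk at the cusp,
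and $L_v$ acts on them by $\tau'\mapsto\tau'+1$.
\end{proof}

\section{Noncommutative Fano threefolds}

From now on a category is a smooth and proper, idempotent complete, pretriangulated DG category, and functors
are given by bimodules. We write $\FS_\CC$ for the Serre functor of $\CC$.
A functor $F:\CC\to\D^b(S)$ has adjoints $F^*$ and $F^!\cong\FS_\CC F^*[-2]$, and its {\sf twist} is $T_\CC=\Cone(FF^!\to\id)$.
The following is a weak form of a relative Calabi--Yau structure \cite{BD}.

\begin{definition}\label{antican}
The functor $F$ is {\em anticanonical} if the unit $\id\to F^!F$ and the counit $F^*F\to\id$ give a distinguished triangle
$$
\id_\CC\to F^!F\to\FS_\CC[-2].
$$
\end{definition}

By Lemma~\ref{basic}, in this case $T_\CC\in G$. Moreover, $F$ is anticanonical on each component of a semiorthogonal
decomposition $\CC=\langle\CA_1,\dots,\CA_r\rangle$, and
\begin{equation}\label{fact}
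T_\CC\circ F\cong F\circ\FS_\CC[-1],\qquad T_\CC\cong T_{\CA_1}\circ\dots\circ T_{\CA_r}.
\end{equation}

\begin{definition}
A {\em noncommutative Fano threefold}\/ of index $i\ge1$ and defect $\eps\in\ZZ$ with anticanonical divisor $S$
is a category $\CV$ with an anticanonical functor $F:\CV\to\D^b(S)$ such that
$$
T_\CV\cong-\otimes\CO_S(-iH)[2+2\eps].
$$
Its {\em genus}\/ is the genus $g$ of $(S,H)$.
\end{definition}

Thus $F\FS_\CV(E)\cong F(E)(-iH)[3+2\eps]$. The defect is invisible if the grading is reduced modulo~$2$.

By Lemma~\ref{crit} we have the following examples of anticanonical functors.
\begin{itemize}
\item Let $V$ be a Fano threefold of Picard number $1$ and index $i$, and let $S\in|-K_V|$ satisfy $\Pic S=\Pic V$
(this holds for a very general pair \cite{Be}). Restriction to $S$ makes $\D^b(V)$ a noncommutative Fano threefold
of index $i$ and defect $0$.
\item A spherical object $U$ gives a functor $\D^b(\C)\to\D^b(S)$ with twist $T_U$.
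\item Let $C\in|mH_v|$ be a smooth curve on $M_\sigma(v)$. Since $\mathsf{Br}(C)=0$, the pushforward and \eqref{fm}
give a functor $\D^b(C)\to\D^b(S)$ with twist $L_v^m$. We call $\D^b(C)$ with this functor a {\sf curve component}.
\end{itemize}

Recall that $\CA$ is {\sf fractional Calabi--Yau} of dimension $p/q$ if $\FS_\CA^q\cong[p]$ with $q>0$.
As in \cite{K1}, we denote by $\CB_{Y_d}$ the orthogonal to $\CO,\CO(1)$ in $\D^b(Y_d)$, and by $\CA_{X_{4d+2}}$ the orthogonal
to the Mukai bundle of rank $2$ and $\CO$ in $\D^b(X_{4d+2})$. The categories $\CB_{Y_3}$ and $\CA_{X_{14}}$ are fractional Calabi--Yau
of dimension $5/3$, while $\CB_{Y_2}$ and $\CA_{X_{10}}$ have dimension $2$ \cite{K1,K2}.

\begin{definition}
A noncommutative Fano threefold is {\em tame}\/ if it has a semiorthogonal decomposition in which each component is
generated by an exceptional object, or is a curve component, or is fractional Calabi--Yau of dimension at least $1$.
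\end{definition}

We can now state the main result. Put
$$
\eps(n)=\frac\psi{12}+\frac{\nu_2}4+\frac{\nu_3}6-1 .
$$

\begin{theorem}\label{main}
Let $n=g-1\ge5$.
\begin{enumerate}
\item[(i)] If a tame noncommutative Fano threefold of index $1$, genus $g$ and defect $\eps$ exists,
then the curve $\MX^+(n)$ is rational and $\eps\ge\eps(n)$.
\item[(ii)] If $\MX^+(n)$ is rational, then a very general K3 surface of genus $g$ is the anticanonical divisor of a
tame noncommutative Fano threefold of index $1$ and defect $\eps(n)$. It has a semiorthogonal decomposition consisting of
\begin{itemize}
\item $2g_0+2$ exceptional objects;
\item a curve of genus $n/\gcd(c,n/c)^2+1$ for each cusp $a/c$ of $\MX^+(n)$ other than~$\infty$;
\item $\nu_2/2$ categories of the form $\CA_{X_{10}}$ and $\nu_3/2$ categories of the form $\CB_{Y_3}$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{isk}
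For $g\ge6$, a tame noncommutative Fano threefold of index $1$, genus $g$ and defect $0$ exists if and only if
$g\le12$ and $g\ne11$.
\end{corollary}
\begin{proof}
If $\eps(n)\le0$ then $\psi\le12$. Since $\psi\ge n+1$, and $\psi=18$ for $n=10$, this leaves $n=5,6,7,8,9,11$.
The corresponding triples $(\psi,\nu_2,\nu_3)$ are $(6,2,0)$ for $n=5$, $(8,0,2)$ for $n=7$, and $(12,0,0)$ otherwise.
In all these cases $\eps(n)=0$.
\end{proof}

Theorem~\ref{main} is proved in the next section. In the rest of this one we construct the character $\kappa$
and apply it to Kuznetsov's relation. Here $n\ge1$ is arbitrary.

The function $f(\tau)=\Delta(\tau)\Delta(n\tau)$ is a modular form of weight $24$ for $\Gamma$ without zeros in~$\HH$.
At the cusp $a/c$ of $\MX(n)$, with vector $v$, it vanishes to order
$$
o_v=\frac{c+n/c}{\gcd(c,n/c)} .
$$
In particular $o_\infty=g$. The sum of these orders is $2\psi$. So for $n\ge5$ Lemma~\ref{special} gives
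\begin{equation}\label{sum}
\sum_{\text{cusps of }\MX^+(n)}o_v=\psi .
\end{equation}

\begin{proposition}\label{kappa}
There is a homomorphism $\kappa:G\to\frac16\ZZ$ such that
$$
\kappa([1])=1,\qquad \kappa(T_U)=0,\qquad \kappa(L_v)=o_v/6 .
$$
If $\gamma_\Phi$ fixes $\tau_0\in\HH$, then $j_\Phi(\tau_0)=e^{-\pi\sqrt{-1}\,\kappa(\Phi)}$. In particular, if also
$n\ge2$ and $\gamma_\Phi\in\Gamma_0(n)$, then $\gamma_\Phi$ is the counterclockwise rotation about $\tau_0$ by the angle $\pi\kappa(\Phi)$.
\end{proposition}
\begin{proof}
By \eqref{j} we have $\lambda(\Phi\sigma)=j_\Phi(\tau)\lambda(\sigma)$ and $f(\gamma_\Phi\tau)=j_\Phi(\tau)^{12}f(\tau)$.
So $h=\lambda^{-12}f(\tau)$ is a $G$-invariant function on $\Sigma$ without zeros. Since $\Sigma$ is simply connected, $\log h$ exists, and
$$
\kappa(\Phi)=\frac{\log h(\Phi\sigma)-\log h(\sigma)}{12\pi\sqrt{-1}}\in\tfrac16\ZZ
$$
does not depend on $\sigma$. It is therefore a homomorphism.

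The stability condition $\sigma[1]$ is reached from $\sigma$ by multiplying $\lambda$ by $e^{-\pi\sqrt{-1}s}$, $0\le s\le1$, whence $\kappa([1])=1$.
The functor $T_U^2$ is the deck transformation of a loop which is contractible in $\C^*\times\HH$ \cite[Proposition 13.2]{Br},
and $h$ extends without zeros to $\C^*\times\HH$. Hence $\kappa(T_U)=0$.
On the stability conditions at the end of the proof of Lemma~\ref{cusp} the central charge of $v$ is constant.
There $h$ is a constant multiple of $(c\tau-a)^{24}f(\tau)$, which is the expansion of $f$ at the cusp.
It winds $o_v$ times around zero as $\tau'$ goes to $\tau'+1$, so $\kappa(L_v)=o_v/6$.

Finally, choose a branch of $\log f$ on $\HH$. The definition of $\kappa$ gives
$$
j_\Phi(\tau)=\exp\Big(-\pi\sqrt{-1}\,\kappa(\Phi)+\tfrac1{12}\big(\log f(\gamma_\Phi\tau)-\log f(\tau)\big)\Big)
$$
on $\HH^\circ$, hence on $\HH$. Now put $\tau=\tau_0$ and use \eqref{j}.
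\end{proof}

For a category $\CA$ with an anticanonical functor we write $\kappa(\CA)=\kappa(T_\CA)$. By \eqref{fact} this number is additive
in semiorthogonal decompositions. To estimate it in terms of $\CA$ alone we need to tell $G_0$ apart from shifts.
The idea of doing this by deforming $S$ is taken from \cite{HuT,HMS2}.

\begin{lemma}\label{h0}
For all $w\in G_0$ and $x\in S$ the cohomology sheaf $\CH^0(w(\CO_x))$ is nonzero.
\end{lemma}
\begin{proof}
Fix $0\ne\beta\in H^2(S,\CO_S)$. Consider the bounded derived category of coherent sheaves on the formal scheme
$S\times\mathsf{Spf}\,\C[[t]]$, twisted by $\exp(t\beta)$. Let $\iota$ be the embedding of the closed fiber, so that $\iota^!=\iota^*[-1]$.
For a spherical bundle $U$ there is a triangle
$$
U\to\iota^!\iota_*U\to U[-1]\xrightarrow{\ b\ }U[1].
$$
Here $b=\pm\beta\cdot\id_U$ is the obstruction to lifting $U$. It is nonzero because its trace is nonzero.

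Let $\hat E$ be an object of this category, $E=\iota^*\hat E$, and $W=\Ext^\bullet(U,E)=\Ext^\bullet(\iota_*U[-1],\hat E)$. Put
$$
\hat E'=\Cone(W\otimes\iota_*U[-1]\to\hat E).
$$
The composition $W\otimes U\to W\otimes\iota^!\iota_*U\to E$ is the evaluation map. The octahedron axiom gives a triangle
$$
W\otimes U[-1]\xrightarrow{\ \phi\ }T_UE\to\iota^*\hat E',
$$
and the composition of $\phi$ with $T_UE\to W\otimes U[1]$ is $\pm\id_W\otimes b$. So the map $W[-1]\to\Ext^\bullet(U,T_UE)$
induced by $\phi$ is injective. Since $T_U^{-1}U=U[1]$, its target is isomorphic to $W[-1]$, so it is bijective.
Thus $\phi$ is the evaluation map and $\iota^*\hat E'\cong T_U^2E$. The same argument with the arrows reversed shows that
$\Cone(\hat E\to\Ext^\bullet(E,U)^*\otimes\iota_*U)[-1]$ restricts to $T_U^{-2}E$.

Both operations change the cohomology sheaves of $\hat E$ only by $t$-torsion. Start with the structure sheaf
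of $x\times\mathsf{Spf}\,\C[[t]]$, on which the twisting is trivial. We obtain an object $\hat E$ such that $\iota^*\hat E\cong w(\CO_x)$ and $\CH^0(\hat E)$ is not $t$-torsion.
By Nakayama's lemma $\CH^0(\hat E)/t\CH^0(\hat E)\ne0$, and this is a subsheaf of $\CH^0(\iota^*\hat E)$.
\end{proof}

\begin{proposition}\label{cy}
Let $F:\CA\to\D^b(S)$ be anticanonical and $\FS_\CA^q\cong[p]$, $q>0$. Then $T_\CA$ has finite order on $\widetilde H(S)$,
and $\kappa(\CA)$ lies in the closed interval with endpoints $0$ and $p/q-1$.
If $\CA$ is generated by an exceptional object, then $\kappa(\CA)=0$.
\end{proposition}
\begin{proof}
Put $T=T_\CA$ and let $\Lambda\subset N$ be the image of $K_0(\CA)$. By definition $T$ acts trivially on $N/\Lambda$, and by \eqref{fact}
$T^{2q}$ acts trivially on $\Lambda$. So $(T^{2q}-1)^2=0$ on $N$. A nontrivial unipotent element of $\mathsf O(2,1)$ has a Jordan block
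of size $3$, hence $T^{2q}$ acts trivially on $\widetilde H(S)$. By Theorem~\ref{bb} we get $T^{2q}=w[k]$ with $w\in G_0$ and $k=2q\kappa(\CA)$.
By Lemma~\ref{h0}, the object $T^{2qr}\CO_x$ has cohomology in degree $-rk$ for all $r>0$.

On the other hand, by \eqref{fact} this object is an iterated extension of $\CO_x$ and the objects
$$
T^mFF^!\CO_x[1]\cong F\FS_\CA^mF^!\CO_x[1-m],\qquad 0\le m<2qr .
$$
The cohomology of the $m$-th of them lies within a bounded distance of the degree $-m(p/q-1)$.
Letting $r\to\infty$ gives the estimate.

If $\CA$ is generated by an exceptional object $E$, then $p=0$ and $-1\le\kappa(\CA)\le0$. The object $F(E)$ is spherical,
so $T$ acts as a reflection and $j_T=1$ at the corresponding hole. By Proposition~\ref{kappa}, $\kappa(\CA)$ is an even integer, hence zero.
\end{proof}

\begin{proposition}\label{law}
Let $\CV=\langle\CA,E_1,\dots,E_r\rangle$ be a noncommutative Fano threefold of index~$i$, genus $g$ and defect $\eps$,
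where the $E_k$ are exceptional objects. Then
$$
\kappa(\CA)=2+2\eps-ig/6 .
$$
Assume further that $\eps=0$ and that either $\CA$ is equivalent to some $\CB_{Y_d}$ or $\CA_{X_{4d+2}}$ with $d=2,3,5$,
or $d=4$ and $\CA$ is a curve component of genus $2$. Then $\kappa(\CA)=(5-d)/3$, and so
$$
ig=2d+2 .
$$
\end{proposition}
\begin{proof}
The first formula follows from \eqref{fact} and Propositions \ref{kappa} and \ref{cy}.

For $d=5$ the category $\CA$ is generated by an exceptional pair \cite{K1}, so $\kappa(\CA)=0$.
For $d=4$ we must have $m=1$ and $H_v^2=2$. By Lemma~\ref{cusp} this means $n=c^2$, so $o_v=2$ and $\kappa(\CA)=1/3$.

Let $d=2,3$. By \cite[\S3]{K1} the Euler form $\chi$ of $\CA$ has matrix
$\left(\begin{smallmatrix}-1&-1\\1-d&-d\end{smallmatrix}\right)$.
By Definition~\ref{antican} the Mukai form pulls back to $-\chi-\chi^T$, which is positive definite.
So the classes of $F(\CA)$ span a positive plane in $N\otimes\RR$, whose complexification contains some $\Omega(\tau_0)$.
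On this plane $T_\CA$ acts as $-\FS_\CA=-\chi^{-1}\chi^T$. For $d=2$ this operator is $-1$, and for $d=3$ its eigenvalues are the primitive cube roots of unity.
By Proposition~\ref{cy} we have $\kappa(\CA)\in[0,1]$ and $\kappa(\CA)\in[0,2/3]$ respectively.
Proposition~\ref{kappa} now gives $\kappa(\CA)=1$ and $\kappa(\CA)=2/3$.
\end{proof}

\begin{remark}
For $i=2$ the relation $ig=2d+2$ gives $H^2=2d$, which is the case of $Y_d$. For $i=1$ it gives $H^2=4d+2$.
For $d=5$ it reads $ig=12$, which is satisfied by $\PP^3$, the quadric, $Y_5$ and $X_{22}$.
The first formula also gives the same value $\kappa=4/3$ for $\CB_{Y_1}$ and $\CA_{X_6}$.
\end{remark}

\section{Cases $g\ge6$}

In this section $n\ge5$. We first prove part (i) of Theorem~\ref{main}. Then we attach categories to the elliptic points and deduce part (ii).

\subsection{The obstruction}

Let $\CV=\langle\CA_1,\dots,\CA_r\rangle$ be tame of index $1$ and put $T_k=T_{\CA_k}$. By \eqref{fact},
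\begin{equation}\label{rel}
L_\infty\circ T_1\circ\dots\circ T_r\cong[2+2\eps].
\end{equation}
The image in $\Gamma$ of each factor either has finite order (Proposition~\ref{cy}) or is a positive power of a loop around a cusp
(Lemma~\ref{cusp}). For a cusp $v$ of $\MX^+(n)$ let $e_v$ be the sum of the exponents of the factors belonging to it. Note that $e_\infty\ge1$.

\begin{lemma}\label{deg}
The curve $\MX^+(n)$ is rational.
\end{lemma}
\begin{proof}
The natural map $\Gamma\to\pi_1(\Gamma\backslash\HH)$ to the fundamental group of the underlying surface kills the elements of finite order.
By \eqref{rel} there is a continuous map to $\Gamma\backslash\HH$ from a sphere with $r+1$ disks removed,
which sends the boundary circles to the images of the factors. If a factor has finite order in $\Gamma$, we extend the map
over its disk inside $\Gamma\backslash\HH$. If it is the $m$-th power of a loop around a cusp, we extend the map by $z\mapsto z^m$
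to a neighborhood of this cusp. Counting preimages of $\infty$, we see that the resulting map $S^2\to\MX^+(n)$ has degree $e_\infty\ge1$.
Curves of positive genus are aspherical, so $\MX^+(n)$ is rational.
\end{proof}

\begin{lemma}
We have $\eps\ge\eps(n)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{deg} the abelianization of $\Gamma$ is generated by the loops $\gamma_P$ around the special points. The relations are
$\sum\gamma_P=0$, and $q\gamma_P=0$ for each point with stabilizer of order~$q$.
Now \eqref{rel} shows that all the $e_v$ are equal to one number $e\ge1$. It also shows that the exponents of the factors
belonging to an elliptic point of order $q$ add up to $e$ modulo $q$. Applying $\kappa$ to \eqref{rel} and using \eqref{sum} we get
$$
2+2\eps=e\psi/6+\sum\nolimits'\kappa(\CA_k),
$$
where the sum is over the fractional Calabi--Yau components that are not curve components. Its terms are nonnegative by Proposition~\ref{cy}.

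Assume $e=1$. By Proposition~\ref{kappa} a factor $T_k$ belonging to an elliptic point of order $q$ has exponent $q\kappa(\CA_k)/2$.
So each elliptic point contributes at least $2/q$ to the sum, and
$$
2+2\eps\ge\psi/6+\nu_2/2+\nu_3/3=2+2\eps(n).
$$
Assume $e\ge2$. Since $g_0\ge0$ and $\nu_\infty\ge2$, formula \eqref{genus} gives $\psi/6\ge\nu_2/2+2\nu_3/3$. So the same inequality holds.
\end{proof}

This proves Theorem~\ref{main}(i).

\subsection{The elliptic points}

For $q=3$ let $W$ denote a smooth cubic fourfold. For $q=2$ let $W$ denote a smooth Gushel--Mukai fourfold, that is, a Fano fourfold of Picard number $1$,
index $2$ and degree $10$, with its tautological bundle $\CU$ of rank $2$.
A smooth hyperplane section $V\subset W$ is a threefold $Y_3$ or $X_{10}$ respectively.
Consider the block $\langle\CO\rangle$ for $q=3$ and $\langle\CO,\CU^*\rangle$ for $q=2$.
Let $\CK_W$ be the orthogonal in $\D^b(W)$ to its twists by $\CO,\dots,\CO(q-1)$, and let $\CK_V$ be the orthogonal in $\D^b(V)$ to its twists by $\CO,\dots,\CO(q-2)$.
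Then $\CK_V$ is equivalent to $\CB_{Y_3}$ or $\CA_{X_{10}}$.
The {\sf rotation functors} $\mathsf O_W$ and $\mathsf O_V$ of these categories are the twist by $\CO(1)$ followed by the left mutation through the block.

\begin{theorem}[{\cite{K2}, \cite[\S4]{KP}}]\label{kp}
We have $\mathsf O_W^q\cong[2]$, $\mathsf O_V^q\cong[2]$ and $\FS_{\CK_V}\cong\mathsf O_V^{1-q}[3]$.
The restriction $\Psi:\CK_W\to\CK_V$ is spherical, with twist $\mathsf O_V^{-1}[2]$ and cotwist
$\Cone(\id\to\Psi^!\Psi)[-1]\cong\mathsf O_W^{-1}$.
\end{theorem}

\begin{corollary}\label{rot}
Given an equivalence $\CK_W\cong\D^b(S)$, the functor $\Psi^*:\CK_V\to\D^b(S)$ is anticanonical with twist $\mathsf O_W$.
\end{corollary}
\begin{proof}
Passing to the left adjoint interchanges the twist and the cotwist and inverts them \cite{AL}.
So $\Psi^*$ has twist $\mathsf O_W$ and cotwist $\mathsf O_V[-2]\cong\FS_{\CK_V}[-3]$.
We have $\mathsf{HH}^0(\CK_V)=\C$, see \cite{K2,KP2}, and $\mathsf{HH}_{\pm2}(\CK_V)\subset\mathsf{HH}_{\pm2}(V)=0$. Hence Lemma~\ref{crit} applies.
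\end{proof}

The category $\CK_W$ has a Mukai lattice $\widetilde H(W)$ with a Hodge structure \cite{AT,PPZ}. It contains a primitive sublattice $\Lambda_q$
of algebraic classes, where $\Lambda_3=A_2$ and $\Lambda_2=A_1^{\oplus2}$. Its orthogonal is, up to sign, the vanishing cohomology of $W$,
and $\mathsf O_W$ acts on it trivially. We need the following facts.
\begin{itemize}
\item[(a)] Every point of the period space of cubic fourfolds outside the divisors of discriminants $2$ and $6$ is the period of a smooth cubic \cite{La,Lo}.
\item[(b)] The period map of Gushel--Mukai fourfolds has open image. Up to interchanging the two summands of $\Lambda_2$,
this image meets every divisor of discriminant at least $10$ and different from $18$ \cite[Theorems 4.4, 8.1]{DIM}.
\item[(c)] If the Hodge classes of $\widetilde H(W)$ contain a hyperbolic plane, then $\CK_W\cong\D^b(S')$ for a K3 surface $S'$
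(\cite[Corollary 1.7]{BLM}, \cite[Theorem 1.9]{PPZ}).
\end{itemize}

For $q=3$ the next statement is essentially contained in \cite{FL}.

\begin{proposition}\label{ell}
Let $S$ be very general and let $P\in\MX^+(n)$ be an elliptic point of order $q$. Then there are a fourfold $W$ and an equivalence
$\CK_W\cong\D^b(S)$ under which $\mathsf O_W$ is a loop around $P$.
\end{proposition}
\begin{proof}
Let $\tau_0\in\HH$ lie over $P$ and let $\gamma\in\Gamma_0(n)$ generate its stabilizer. Let $\Lambda\subset N$ be the orthogonal to the
invariants of $\gamma$ in $\widetilde H(S)$. It is an even positive definite lattice of rank~$2$, and $\Omega(\tau_0)\in\Lambda\otimes\C$.
Since $\widetilde H(S)$ is unimodular, $\gamma$ acts trivially on $\Lambda^*/\Lambda$. So this group is a quotient of
$\Lambda^*/(1-\gamma)\Lambda^*$, which is $\ZZ/3$ for $q=3$ and $(\ZZ/2)^2$ for $q=2$. It follows that $\Lambda\cong\Lambda_q$.

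A primitive embedding of $\Lambda_q$ in the Mukai lattice is unique up to isometry. Hence $\Lambda^\perp$ defines a point of the period space of fourfolds $W$.
It is a very general point of a divisor of discriminant $2n\ge10$. If $q=2$ then $2n\ne18$, because $\nu_2=0$ for $n=9$.
By (a) and (b) there are a fourfold $W$ and a Hodge isometry $\Lambda_q^\perp\cong\Lambda^\perp$.
Every isometry of the discriminant form of $\Lambda_q$ lifts to $\Lambda_q$, so we get a Hodge isometry $\widetilde H(W)\cong\widetilde H(S)$ taking $\Lambda_q$ to $\Lambda$.

By (c) we have $\CK_W\cong\D^b(S')$. The reflection in a vector of square $2$ in $\Lambda$ is a Hodge isometry that preserves $\Lambda$ and reverses the orientation.
So we may assume that $\widetilde H(S')\cong\widetilde H(S)$ preserves the orientation. By the derived Torelli theorem (see \cite{HMS2}) it is then induced by an equivalence.
Now $\mathsf O_W$ becomes an element of $G$ acting trivially on $\Lambda^\perp$. It fixes $\tau_0$, and $\kappa(\mathsf O_W)=2/q$ since $\mathsf O_W^q\cong[2]$.
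By Proposition~\ref{kappa} it acts on $\HH$ as the counterclockwise rotation by $2\pi/q$.
Its image in $G/\ZZ[2]$ has finite order, so it fixes a point of the disk $\Sigma/\C$, and this point lies over $\tau_0$.
Thus $\mathsf O_W$ is a loop around $P$.
\end{proof}

\subsection{The construction}

Assume that $\MX^+(n)$ is rational and $S$ is very general. Let $P_1,\dots,P_r$ be the special points other than $\infty$.
For each $P_k$ we have a category $\CA_k$ with an anticanonical functor whose twist $T_k$ is a loop around $P_k$:
\begin{itemize}
\item for a hole, the category $\D^b(\C)$ (Lemma~\ref{hole});
\item for a cusp, the derived category of a smooth curve in $|H_v|$ (Lemma~\ref{cusp}); such a curve exists because
$|H_v|$ has no base points when the Picard number is $1$;
\item for an elliptic point, a category $\CA_{X_{10}}$ or $\CB_{Y_3}$ (Corollary~\ref{rot} and Proposition~\ref{ell}).
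\end{itemize}
Composing the functor with an element of $G$ conjugates $T_k$ by this element.
On a sphere, suitably chosen loops around all the special points have trivial product. By Theorem~\ref{bb} we can therefore arrange that
$$
L_\infty\circ T_1\circ\dots\circ T_r\cong[2+2\eps]
$$
for some $\eps\in\ZZ$. Applying $\kappa$ and \eqref{sum} gives $2+2\eps=\psi/6+\nu_2/2+\nu_3/3$, so $\eps=\eps(n)$.

By Lemma~\ref{glue} the $\CA_k$ glue to a category $\CV$ with an anticanonical functor. By \eqref{fact} its twist is $L_\infty^{-1}[2+2\eps(n)]$.
Its components are counted by Lemmas \ref{special} and \ref{cusp}, the number of holes being $2g_0+2$ by the Hurwitz formula.
This proves Theorem~\ref{main}(ii).

\subsection{Examples}

The table lists the threefolds of Theorem~\ref{main}(ii) with defect at most~$1$.
Here $\sharp$ is the number of exceptional objects and $C_h$ is a curve of genus~$h$.
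$$
\begin{array}{c|c|l}
\multicolumn{3}{c}{\eps=0}\\
g&\sharp&\text{other components}\\\hline
6&2&\CA_{X_{10}}\\
7&2&C_7\\
8&2&\CB_{Y_3}\\
9&2&C_3\\
10&2&C_2\\
12&4&\text{none}
\end{array}
\qquad\qquad
\begin{array}{c|c|l}
\multicolumn{3}{c}{\eps=1}\\
g&\sharp&\text{other components}\\\hline
11&2&\CA_{X_{10}},\ C_{11}\\
13&2&C_{13},\ C_4\\
14&2&\CA_{X_{10}},\ \CB_{Y_3}\\
15&4&C_{15}\\
16&4&C_{16}\\
17&2&C_5,\ C_2\\
18&4&\CA_{X_{10}}\\
20&4&\CB_{Y_3}\\
24&6&\text{none}
\end{array}
$$
The left half is computed from the modular curves alone, and it agrees with the known decompositions of $\D^b(X_{2g-2})$ \cite{K1,K3}.
In particular, the cubic threefold appears for $X_{14}$ at the elliptic point of $\MX^+(7)$,
and the curve of genus $2$ appears for $X_{18}$ at the cusp $1/3$ of $\MX^+(9)$.

\begin{corollary}
For $g\ge6$, a noncommutative Fano threefold of index $1$ and genus $g$ with a full exceptional collection exists if and only if
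$g\in\{12,24,48,60,72\}$. Its defect is $g/12-1$.
\end{corollary}
\begin{proof}
Such a threefold is tame, and Proposition~\ref{law} with $\CA=0$ gives $\eps=g/12-1$. The inequality $\eps\ge\eps(n)$ forces $\psi=n+1$ and $\nu_2=\nu_3=0$.
So $n$ is a prime congruent to $11$ modulo $12$, and \eqref{list} leaves $n=11,23,47,59,71$.
For these $n$ all the components in Theorem~\ref{main}(ii) are exceptional objects.
\end{proof}

\section{Appendix. Anticanonical functors and gluing}

Here we collect the formal properties of anticanonical functors. They are variants of results of \cite{HS,BD,Ba}.
As a sequence of bimodules, the triangle of Definition~\ref{antican} reads
\begin{equation}\label{tri}
\Hom_\CC(x,y)\xrightarrow{\ \eta\ }\Hom_S(Fx,Fy)\xrightarrow{\ \eta^\vee\ }\Hom_\CC(y,x)^*[-2],
\end{equation}
where $\Hom$ denotes the complex of morphisms and $\eta^\vee$ is the Serre dual of $\eta$ on $S$.

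\begin{lemma}\label{basic}
Let $F$ be anticanonical. Then $T_\CC\in G$, the restriction of $F$ to any admissible subcategory is anticanonical, and \eqref{fact} holds.
\end{lemma}
\begin{proof}
The cotwist of $F$ is the equivalence $\FS_\CC[-3]$. The composition $F^!\to F^!FF^*\to\FS_\CC F^*[-2]$ is an isomorphism by the triangle identity of the adjunction.
So $F$ is spherical by \cite[Theorem 1.1]{AL}. In particular $T_\CC$ is an equivalence and $T_\CC F\cong F\FS_\CC[-1]$.
The sequence \eqref{tri} restricts to any full subcategory. Since the cotwist is a shift of the Serre functor, the twist factors as in \eqref{fact} by \cite[\S4]{HS}.

Morphisms of bimodules $\id_\CC\to\FS_\CC[-2]$ are linear forms on Hochschild homology. Under this identification $\eta^\vee\eta$ is the pullback of the
Calabi--Yau trace of $S$, which is nonzero on the line $H^2(S,\CO_S)\subset\mathsf{HH}_\bullet(S)$.
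Since $\eta^\vee\eta=0$, the map induced by $F$ on Hochschild homology vanishes in this degree.
So $T_\CC$ acts trivially on $H^2(S,\CO_S)$, and hence on the transcendental lattice.
\end{proof}

\begin{lemma}\label{crit}
Assume that $\mathsf{HH}^0(\CC)=\C$ and $\mathsf{HH}_{\pm2}(\CC)=0$. Then any nonzero functor $F:\CC\to\D^b(S)$ with
$\Cone(\id\to F^!F)\cong\FS_\CC[-2]$ is anticanonical.
\end{lemma}
\begin{proof}
We have $\Hom(\id,\FS_\CC[-2])=0$, so $\eta^\vee$ factors through an endomorphism of $\Cone(\eta)\cong\FS_\CC[-2]$.
This endomorphism is a scalar. It is nonzero since $\eta^\vee\ne0$.
\end{proof}

\begin{lemma}\label{glue}
Let $F_k:\CA_k\to\D^b(S)$, $1\le k\le r$, be anticanonical functors. Then there are a category $\CC=\langle\CA_1,\dots,\CA_r\rangle$
and an anticanonical functor $F:\CC\to\D^b(S)$ which restricts to $F_k$ on $\CA_k$.
\end{lemma}
\begin{proof}
Represent the $F_k$ by DG functors. Take the disjoint union of the $\CA_k$, and for $x\in\CA_k$, $y\in\CA_l$ with $k<l$ put
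$$
\Hom(x,y)=\Hom_S(F_kx,F_ly),\qquad \Hom(y,x)=0 .
$$
Let $\CC$ be the category of perfect modules over this DG category. It has the required decomposition and an evident functor $F$.
It is smooth and proper, being a gluing of smooth and proper categories along perfect bimodules \cite{Or}.

The complex of bimodule morphisms $\id_\CC\to\FS_\CC$ is dual to the Hochschild complex of $\CC$. By additivity, restriction identifies it with the direct sum
of the same complexes for the $\CA_k$. The triangles for the $F_k$ give null-homotopies of $\eta^\vee\eta$ on the $\CA_k$, and so these come from
a null-homotopy on $\CC$. It extends $\eta^\vee$ to a morphism of bimodules $\Cone(\eta)\to\FS_\CC[-2]$.
We check that this is an isomorphism on $x\in\CA_k$, $y\in\CA_l$. For $k=l$ this is the assumption.
For $k<l$ the map $\eta$ is an isomorphism and the last term of \eqref{tri} vanishes.
For $k>l$ the first term vanishes and $\eta^\vee$ is an isomorphism.
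\end{proof}

\begin{remark}
By Orlov's gluing theorem \cite{Or}, each category in Theorem~\ref{main}(ii) is an admissible subcategory of the derived category of a smooth projective variety.
\end{remark}

\end{document}
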